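# All-time behaviour of the pair-correlation function of a repulsive Bose gas confined in a ring potential

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the time-dependent pair-correlation function in the ground state of $N$ bosons on a ring with contact repulsion $g$. All single-particle modes are kept, and the errors are controlled uniformly over all real times. For any fixed $\gamma=Ng/2\pi>0$ we obtain the function to order $1/N$. Each angular harmonic is one undamped cosine, with the Bogoliubov amplitude and an exact Bethe-ansatz frequency. The limiting sum of the harmonics is almost periodic but never periodic. For the lowest harmonic we prove the same law when $\gamma$ grows as $N^\beta$, for any $\beta<4/5$. The earlier formula for this function was obtained with three modes and for $\gamma\ll1$.

## I. Introduction

Wilczek's proposal of quantum time crystals [1] raised the question of whether a conservative system in its ground state can keep time. Bruno [2], and Watanabe and Oshikawa [3], showed that such order does not survive in the thermodynamic limit. Their arguments leave open how a large but finite system oscillates, and for how long.

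For atoms on a ring, the natural probe is the pair-correlation function $n^{(2)}(\theta,t)$. It gives the density at angle $\theta$ a time $t$ after one atom has been removed at the origin. For attractive interactions, Syrwid, Zakrzewski and Sacha [4] found numerically a lifetime proportional to $N$. More recently, Massaro and del Campo [5] found revivals in the density correlations of self-bound clusters.

The repulsive case was studied by Roussou, Smyrnakis, Magiropoulos and Kavoulakis [6]. Keeping three single-particle modes, they found for large $N$ and $\gamma\ll1$ that

$$n^{(2)}(\theta,t)\approx\frac{N-1}{N}-\frac{2\gamma}{N}\cos\theta\,\cos(\Delta E\,t),\qquad \Delta E\approx1+\gamma .\tag{1}$$

Bogoliubov theory [7] suggests how to include the other modes, with frequencies $\omega_k=|k|\sqrt{k^2+2\gamma}$. Its spectrum has been justified in the mean-field limit [8], but its dynamics is harder to control. The standard error bounds grow exponentially with time [9]. Benedikter, Boccato and Morellini [10] recently reduced this to linear growth on the torus. The time-uniform bounds of Nam, Rademacher and Soffer [11] rely on dispersion in infinite space, which a ring lacks. These works treat the whole wave function for general classes of interactions, at fixed mean-field coupling. For the integrable contact interaction [12], finite-size dynamical correlations have been evaluated by numerical summation of form factors [13].

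In the present study we prove two statements that hold for all times. Let $\Omega_k$ be the exact energy of Lieb's type-I excitation with angular momentum $k$, for $N-1$ atoms.

**(A)** If $N\to\infty$ and $\gamma$ tends to a finite positive limit, then

$$n^{(2)}(\theta,t)=\frac{N-1}{N}-\frac2N\sum_{k=1}^{\infty}\Big(1-\frac{k^2}{\omega_k}\Big)\cos k\theta\,\cos\Omega_kt+o\Big(\frac1N\Big),\tag{2}$$

uniformly in $\theta$ and in $t\in\mathbb R$. Also, $\Omega_k-\omega_k\to0$ for each $k$.

**(B)** For any $\gamma_0>0$ and $0<\beta<4/5$, Eq. (2) gives the coefficient of $\cos\theta$ up to $o(1/N)$, uniformly in $t\in\mathbb R$ and in $\gamma_0\le\gamma\le N^\beta$. In this range $\Omega_1/\omega_1\to1$.

Statement (A) includes the couplings at which one quasiparticle is resonant with several others. For example, $\omega_3=4\omega_1+\omega_{-1}$ at $\gamma=7/4$. At such a point an arbitrarily weak residual interaction could produce beats at long times. We exclude this with an exact sum rule for the third conserved charge. Statement (B) extends past $\gamma\sim N^{2/3}$, where the lowest excitations are predicted to change from Bogoliubov quasiparticles to fermions [14].

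Section II defines the model. In Sec. III we derive the properties of the many-body states that we need. In Sec. IV we analyse the state left by the removal of an atom and derive (A) and (B). Section V discusses the results.

## II. Model

We set $\hbar$, twice the atom mass and the ring radius equal to one. The Hamiltonian of Ref. [6], without truncation, is

$$H_N=-\sum_{j=1}^N\partial_j^2+g\sum_{j<l}\delta(\theta_j-\theta_l),\qquad g>0 .\tag{3}$$

Its ground state $\Psi_N$ is positive and invariant under rotations and reflections. With $\Phi$ the field operator,

$$n^{(2)}(\theta,t)=\Big(\frac{2\pi}{N}\Big)^2\langle\Psi_N|\Phi^\dagger(0,0)\Phi^\dagger(\theta,t)\Phi(\theta,t)\Phi(0,0)|\Psi_N\rangle .\tag{4}$$

The removal leaves $M=N-1$ atoms, with coordinates $X=(\theta_1,\dots,\theta_M)$, in the normalized state $\psi(X)=\sqrt{2\pi}\,\Psi_N(0,X)$. For these atoms we denote the ground state by $\Psi$, its energy by $E_0$, and the angular momentum by $L$. We put $\mathcal H=H_M-E_0$ and $\rho_k=\sum_je^{ik\theta_j}$. By reflection symmetry,

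$$n^{(2)}(\theta,t)=\frac{N-1}{N}+\frac2N\sum_{k\ge1}F_k(t)\cos k\theta,\qquad F_k(t)=\langle\psi|e^{i\mathcal Ht}\rho_ke^{-i\mathcal Ht}|\psi\rangle .\tag{5}$$

We use the following known facts [12, 15]. Let $c=g/2$. For every real sequence $\mathbf n=(n_1\le\dots\le n_M)$, the Bethe equations

$$\lambda_j=n_j+\frac1\pi\sum_{l\ne j}\phi(\lambda_j-\lambda_l),\qquad\phi(x)=\arctan\frac cx,\tag{6}$$

have a unique solution $\lambda_1<\dots<\lambda_M$, which is smooth in $\mathbf n$. The integer sequences label an orthonormal basis of eigenstates $|\mathbf n\rangle$. For each ordering of the atoms, $|\mathbf n\rangle$ is a sum of plane waves whose wave numbers are permutations of the $\lambda_j$. It obeys the cusp condition $(\partial_l-\partial_j-c)|\mathbf n\rangle=0$ at $\theta_l=\theta_j+0$.

The angular momentum, excitation energy and third charge of this state are

$$L=\sum_jn_j,\qquad\mathcal E_{\mathbf n}=\sum_j\lambda_j^2-E_0,\qquad Q_{\mathbf n}=\sum_j\lambda_j^3 .$$

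The ground state is $\mathbf n=0$, and its roots $\lambda_j^0$ are symmetric about zero. The type-I state is $\mathbf n=(0,\dots,0,k)$, and $\Omega_k$ is its excitation energy.

Throughout, $\gamma_0\le\gamma\le N^{4/5}$ and $N$ is large. We define

$$v^2=\frac{gM}{\pi}\simeq2\gamma,\qquad E_{\rm MF}=\frac{(M-1)v^2}{4},\qquad\eta=\frac{v^3}{N},\qquad\epsilon=\Big(\frac vN\Big)^{1/3}\sqrt{\ln N}.\tag{7}$$

Note that $\epsilon\to0$. Constants $C$ may depend on $\gamma_0$ and on a fixed harmonic $k$, but never on $N$ or $t$. Where $\gamma$ is stated to be bounded, they may also depend on its bound. We write $|\cdot|_r$ for the $\ell^r$ norm. The results of Sec. III hold equally with $N$ atoms in place of $M$.

## III. Many-body states

### A. Distribution of the Bethe roots

At weak coupling the ground-state roots approach a semicircle distribution [16]. We need quantitative estimates, some of them for all states. Define

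$$\kappa(x)=\frac{c^2}{c^2+x^2},\qquad d(x)=c-x\phi(x)=\int_0^c\frac{y^2\,dy}{x^2+y^2},\qquad D(\mathbf n)=\frac1\pi\sum_{j<l}d_{jl},$$

where the subscript $jl$ means evaluation at $\lambda_j-\lambda_l$. We have $0\le d\le c\kappa$, and $|d'|=|\phi-\sin\phi\cos\phi|\le\pi\kappa$ for $x\neq0$.

Multiplying Eq. (6) by a function $h(\lambda_j)$ and summing gives

$$\sum_jh(\lambda_j)(\lambda_j-n_j)=\frac1\pi\sum_{j<l}\frac{h(\lambda_j)-h(\lambda_l)}{\lambda_j-\lambda_l}\,(c-d_{jl}).\tag{8}$$

For $h(x)=x$ this yields

$$E_0=E_{\rm MF}-D(0),\qquad\mathcal E_{\mathbf n}=\mathbf n\cdot\lambda-D(\mathbf n)+D(0).\tag{9}$$

**Clustering.** Since $\mathbf n$ and $\lambda$ are ordered alike, Eq. (6) gives $\mathbf n\cdot(\lambda-\mathbf n)\ge0$. Hence $|\lambda-\mathbf n|_2^2\le\lambda\cdot(\lambda-\mathbf n)\le E_{\rm MF}$. On the other hand,

$$\pi^2|\lambda-\mathbf n|_2^2=\sum_{j\ne l}\phi_{jl}^2+2\sum_{\rm triples}\big\{[\phi(a)+\phi(b)]\phi(a+b)-\phi(a)\phi(b)\big\},$$

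where $a,b>0$ are the two spacings within a triple of roots.

Because $x\phi(x)$ increases for $x>0$, the number $(a+b)\phi(a+b)$ exceeds both $a\phi(a)$ and $b\phi(b)$. Every curly bracket is therefore nonnegative. If $a+b\le c/2$, all three angles lie in $[\arctan2,\pi/2]$, and the bracket is at least $\pi\arctan2-\pi^2/4>1$.

Divide the real line into cells of length $c/2$, containing $m_i$ roots each. We have shown that $\sum_i\binom{m_i}{3}\le CNv^2$. Thus $\sum_im_i^3\le CNv^2$, and $\sum_im_i^2\le CNv$ by the Schwarz inequality. Between cells $i$ and $i'$ we have $\kappa\le C/[1+(i-i')^2]$. It follows that, for every $\mathbf n$,

$$\max_j\sum_l\kappa_{jl}\le C(Nv^2)^{1/3},\qquad\sum_{j,l}\kappa_{jl}\le CNv,\qquad0\le D(\mathbf n)\le Cv^3 .\tag{10}$$

No upper limit on $\gamma$ was used here.

**Dependence on $\mathbf n$.** Along the path $s\mathbf n$, $0\le s\le1$, the roots move with velocity $\dot\lambda=G^{-1}\mathbf n$, where

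$$(Gu)_j=u_j+\frac1{\pi c}\sum_l\kappa_{jl}(u_j-u_l).$$

This matrix is the identity plus a graph Laplacian. Its inverse is symmetric and positive definite, with positive entries and unit row sums. Consequently

$$|\lambda-\lambda^0|_r\le|\mathbf n|_r\quad(r=1,2,\infty),\qquad\mathbf n\cdot\lambda\ge\mathbf n\cdot\lambda^0 .\tag{11}$$

Let $u$ be the $m$th column of $G^{-1}$. It is a probability vector, and $\sum_j(Gu)_j\ln u_j=\ln u_m\le0$. Therefore

$$\sum_{j<l}\kappa_{jl}(u_j-u_l)(\ln u_j-\ln u_l)\le-\pi c\sum_ju_j\ln u_j\le\pi c\ln M .$$

Now use $(x-y)^2\le\frac12(x+y)(x-y)(\ln x-\ln y)$, the Schwarz inequality and Eq. (10). They give

$$\sum_{j<l}\kappa_{jl}|u_j-u_l|\le C(c\ln N)^{1/2}(Nv^2)^{1/6}\le C\epsilon v .$$

Put $\|\mathbf n\|=\min_{a\in\mathbb Z}\sum_j|n_j-a|$. A constant shift of $\mathbf n$ leaves the differences of the roots unchanged, so

$$\sum_{j<l}\kappa_{jl}|\dot\lambda_j-\dot\lambda_l|\le C\epsilon v\|\mathbf n\|,\qquad|D(\mathbf n)-D(0)|\le C\epsilon v\|\mathbf n\| .\tag{12}$$

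**The ground state.** Write $D_0(g)$ for $D(0)$. Since $E_0$ is concave in $g$, the function $D_0\ge0$ is convex, and $gD_0'(g)\le D_0(2g)$. By the Hellmann–Feynman theorem, the interaction and kinetic energies are $U=E_{\rm MF}-gD_0'$ and $T=gD_0'-D_0$. Hence

$$0\le T\le E_{\rm MF}-U\le Cv^3 .\tag{13}$$

Let $\mu_r=M^{-1}\sum_j(\lambda_j^0)^{2r}$. The odd moments vanish, so Eq. (8) with $h=x^{2r-1}$ gives $\mu_r\le(v^2/4)\sum_{a+b=r-1}\mu_a\mu_b$. Comparison with the Catalan recursion gives $\mu_r\le v^{2r}$ for all $r$. Thus $|\lambda_j^0|\le v$.

Next let $W(z)=(c/\pi)\sum_j(z-\lambda_j^0)^{-1}$. Equation (8) with $h=1/(z-x)$ becomes

$$[z-W(z)]^2=z^2-v^2+\frac{c}{\pi^2}\sum_{j,l}\frac{d_{jl}}{(z-\lambda_j^0)(z-\lambda_l^0)} .\tag{14}$$

If $z$ is at distance $y$ from the nearest root, the last term has modulus at most $Cv^5/(Ny^2)$. For real $z$ this implies $(v^2-z^2)y^2\le Cv^5/N$.

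Suppose that the $m$th largest root is $v-\ell$, with $m\le M/2$. The interval $[v-\ell,v-\ell/2]$ contains a point with $y\ge\ell/4m$, and there $v^2-z^2\ge v\ell/2$. We conclude that

$$0\le\ell\le Cm^{2/3}v\,(v/N)^{1/3}.\tag{15}$$

### B. Excitation energies

From here on $\mathbf n$ is an integer sequence. Equations (9), (11) and (12) give

$$\mathcal E_{\mathbf n}\ge\mathbf n\cdot\lambda^0-C\epsilon v\|\mathbf n\| .\tag{16}$$

With $s_m=\sum_{j>m}\lambda_j^0$, we have

$$\mathbf n\cdot\lambda^0=\sum_m(n_{m+1}-n_m)s_m,\qquad\|\mathbf n\|=\sum_m(n_{m+1}-n_m)\min(m,M-m).$$

The sequence $s_m$ is concave and symmetric, and vanishes at $m=0$ and $m=M$. Hence $s_m\ge\min(m,M-m)|\lambda^0|_1/M$. Moreover $|\lambda^0|_1\ge E_0/v\ge Mv/5$.

It follows that $\mathcal E_{\mathbf n}\ge v\|\mathbf n\|/6$. The constant sequences $n_j=a$ have excitation energy $Ma^2$. We have thus obtained a Landau criterion and a gap,

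$$\mathcal H\ge\frac v6\,{\rm dist}(L,M\mathbb Z),\qquad\mathcal H\ge\frac v6\ \text{ on states orthogonal to }\Psi .\tag{17}$$

Now fix $L=k\ge1$. Let $\mathcal P_k$ be the set of states with all $n_j\ge0$, that is, the partitions of $k$. Every other state in this sector has $|\mathbf n|_1\ge k+2$.

If $\|\mathbf n\|>18k$, then $\mathcal E_{\mathbf n}\ge3kv$. Otherwise $\|\mathbf n\|=|\mathbf n|_1$, and the nonzero entries belong to the $18k$ outermost roots on either side. Equations (15) and (16) then apply. In both cases

$$\mathcal E_{\mathbf n}\ge(1-C\epsilon)\,v\times\begin{cases}k,&\mathbf n\in\mathcal P_k,\\ k+2,&\mathbf n\notin\mathcal P_k.\end{cases}\tag{18}$$

For $\mathbf n\in\mathcal P_k$, Eqs. (9), (11) and (12) also give $\mathcal E_{\mathbf n}\le k(v+k)+C\epsilon v$.

**Bounded coupling.** Suppose that $\gamma$ converges, and keep the nonzero entries of $\mathbf n$ fixed as $N\to\infty$. In limiting formulas $\gamma$ denotes the limit. We show that

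$$\mathcal E_{\mathbf n}\to\sum_j\omega_{n_j},\qquad Q_{\mathbf n}\to\sum_jn_j^3+3\gamma k .\tag{19}$$

For $z>v$ the right side of Eq. (14) is positive, so $z-W(z)$ keeps the sign that it has at infinity. Hence, for $z>\sqrt{2\gamma}$,

$$W(z)\to W_\infty(z)=z-\sqrt{z^2-2\gamma}.$$

By Eq. (11), only boundedly many roots of $\mathbf n$ exceed such a $z$. Equation (11) also shows that $\pi^{-1}\sum_l\phi(z-\lambda_l)\to W_\infty(z)$, provided that the sum omits boundedly many roots and the others stay a positive distance below $z$.

Pass to a subsequence along which each $\lambda_{M-i}$, $i=0,1,\dots$, converges. Take an entry $n_j>0$ and put $\ell=\max(\lim\lambda_j,\sqrt{2\gamma})$. Apply Eq. (6) to the highest root whose limit is at most $\ell$. The roots above it contribute $O(c)$. Those below contribute at least $W_\infty(z)-o(1)$, for every $z>\ell$. Therefore $\ell\ge n_j+W_\infty(\ell)$. This forces $\ell>\sqrt{2\gamma}$, and so $\lambda_j\to\ell$.

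Next apply Eq. (6) to the lowest root that tends to $\ell$. The roots above it contribute negatively, so $\ell\le n_j+W_\infty(\ell)$. Thus $\lambda_j\to\sqrt{n_j^2+2\gamma}$, independently of the subsequence. Negative entries are treated by reflection. The first limit in Eq. (19) now follows from Eqs. (9) and (12).

For the second, Eq. (8) with $h=x^2$ gives

$$Q_{\mathbf n}=\sum_jn_j\lambda_j^2+\frac{2E_{\rm MF}}{M}k-\tilde D,\qquad\tilde D=\frac1\pi\sum_{j<l}(\lambda_j+\lambda_l)d_{jl}.$$

By symmetry $\tilde D$ vanishes in the ground state. By Eqs. (10)–(12), its derivative along $s\mathbf n$ is $O(cN^{1/3}+\epsilon)$, which tends to zero. This completes Eq. (19).

We also need bounds for arbitrary states with $L=k$ at bounded $\gamma$. The above expressions, together with $\mathbf n\cdot\lambda\ge|\mathbf n|_2^2$, $D\le C$ and Eq. (11), give

$$\mathcal E_{\mathbf n}\ge|\mathbf n|_2^2-C,\qquad|Q_{\mathbf n}|\le C|\mathbf n|_2^3 .\tag{20}$$

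### C. Sum rules

In the sector $L=k$, define the oscillator strengths

$$f_{\mathbf n}=\frac{\mathcal E_{\mathbf n}|\langle\mathbf n|\rho_k|\Psi\rangle|^2}{Mk^2}.$$

They satisfy the exact relations

$$\sum_{\mathbf n}f_{\mathbf n}=1,\qquad\sum_{\mathbf n}f_{\mathbf n}\mathcal E_{\mathbf n}^2=k^4+k^2\,\frac{12T+4U}{M},\qquad\sum_{\mathbf n}f_{\mathbf n}Q_{\mathbf n}=k^3+k\,\frac{9T+6U}{M}.\tag{21}$$

The first two are the $f$-sum rule and the third-moment sum rule [17]. We derive all three together.

Let $\mathcal D$ consist of the symmetric functions that are smooth up to the walls $\theta_j=\theta_l$ from either side. Such functions are continuous and have finite energy. Introduce

$$J_k=\sum_j\{-i\partial_j,e^{ik\theta_j}\},\qquad T_k=-\sum_j\partial_je^{ik\theta_j}\partial_j,\qquad U_k=g\sum_{j<l}e^{ik\theta_j}\delta(\theta_j-\theta_l),$$

the last two as quadratic forms. The operator $J_k$ maps $\mathcal D$ into itself. It differentiates along a vector field tangent to the walls, so integrating it by parts produces no boundary terms. As forms on $\mathcal D$,

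$$[J_l,\rho_k]=2k\rho_{k+l},\qquad[J_l,U_k]=2(k-l)U_{k+l},$$

$$[J_l,T_k]=2(k-2l)T_{k+l}-l^2(k+l)\rho_{k+l}.$$

Let $\hat Q=\sum_j(-i\partial_j)^3$, acting away from the walls [18]. It is symmetric on functions $\xi,\zeta\in\mathcal D$ that obey the cusp condition. Indeed, the boundary term on the wall $\theta_j=\theta_l$ is proportional to $c\,(\partial_j+\partial_l)(\bar\xi\zeta)$, which integrates to zero around the ring. Since $\rho_k\Psi$ obeys the cusp condition, $\langle\mathbf n|\hat Q\rho_k\Psi\rangle=Q_{\mathbf n}\langle\mathbf n|\rho_k\Psi\rangle$.

We have $\mathcal H\rho_k\Psi=kJ_k\Psi$. Tested against functions in $\mathcal D$, we also have

$$\mathcal HJ_k\Psi=k\,(k^2\rho_k+4T_k+2U_k)\Psi,\qquad\hat Q\rho_k\Psi=k\,(k^2\rho_k+3T_k+3U_k)\Psi .\tag{22}$$

The first identity follows from the commutators. The second follows from the Leibniz rule and $\hat Q\Psi=0$. In it, $U_k$ cancels the delta functions that $T_k$ produces at the cusps.

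The state $\Psi$ is real. Under transposition $J_{-k}$ is odd, while $O=\rho_k,T_k,U_k$ are even. Hence $\langle J_k\Psi|O|\Psi\rangle=\frac12\langle\Psi|[J_{-k},O]|\Psi\rangle$, which equals $kM$, $3kT$ and $2kU$ in the three cases. The first of these values gives the $f$-sum rule. Testing Eq. (22) against $J_k\Psi$ gives the other two relations in Eq. (21).

**Large coupling.** By Eq. (13), $\sum f_{\mathbf n}\mathcal E_{\mathbf n}^2=k^4+k^2v^2[1+O(v/N)]$. Subtract $(1-C\epsilon)^2k^2v^2$ from each $\mathcal E_{\mathbf n}^2$. By Eq. (18) every resulting term is nonnegative, and those outside $\mathcal P_k$ are at least $v^2f_{\mathbf n}$. Thus

$$\sum_{\mathbf n\notin\mathcal P_k}f_{\mathbf n}\le C(v^{-2}+\epsilon).\tag{23}$$

**Bounded coupling.** Define

$$K_{\mathbf n}=3\mathcal E_{\mathbf n}^2-4kQ_{\mathbf n}+k^4+\frac{12k^2E_{\rm MF}}{M}.$$

The first three terms form a combination that also appears in the form factor of $\Phi^{\dagger2}\Phi^2$ [19]. The kinetic energy cancels from its sum rule, leaving

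$$\sum_{\mathbf n}f_{\mathbf n}K_{\mathbf n}=\frac{12k^2}{M}(E_{\rm MF}-U)=O(1/N).\tag{24}$$

Put $x=|\mathbf n|_2$. The inequality $\omega_a\omega_b\ge a^2b^2+2\gamma ab$ gives $(\sum_j\omega_{n_j})^2\ge x^4+2\gamma k^2$. For fixed nonzero entries, Eq. (19) then implies

$$\lim K_{\mathbf n}\ge3x^4-4k\sum_jn_j^3+k^4\ge3x^4-4kx^3+k^4=(x-k)^2(3x^2+2kx+k^2)\ge0 .$$

The second inequality is strict unless $\mathbf n$ has a single nonzero entry. That is the type-I state, for which $\lim K_{\mathbf n}=0$.

By Eq. (20), $K_{\mathbf n}\ge1$ once $x$ exceeds a constant independent of $N$. Only finitely many choices of the nonzero entries remain. Hence, for large $N$, $K_{\mathbf n}$ is bounded below by a positive constant on all states other than the type-I state. Equation (24) now gives

$$f_{(0,\dots,0,k)}\to1 .\tag{25}$$

The argument does not require the limiting energies to be distinct, so it covers the resonant couplings.

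### D. Density modulation of a low-energy state

We show that every symmetric state $\xi$ of finite energy satisfies

$$|\langle\xi|\rho_k|\xi\rangle|\le\frac Cv\Big(\sqrt N\,\|\xi\|\,\langle\xi|\mathcal H|\xi\rangle^{1/2}+\langle\xi|\mathcal H|\xi\rangle\Big).\tag{26}$$

The proof imprints a phase, as in Leggett's bound on the superfluid fraction [20], and applies the Landau criterion.

Normalize $\xi$ and replace it by $|\xi|$. This preserves the density and does not raise the energy. Rotate it so that $\langle\rho_k\rangle=\langle R\rangle$, where $R=\sum_j\cos k\theta_j$. Put $\mathcal E=\langle\xi|\mathcal H|\xi\rangle$ and $a=2\pi/M$. For $0<s\le1/2$, define

$$\zeta=\xi\,\exp\Big[\frac{isa}{2\sin(ka/2)}\sum_j\sin k\theta_j\Big].$$

Since $\xi$ is real, $\langle\zeta|\mathcal H|\zeta\rangle\le\mathcal E+3Ms^2$. Equation (17) implies $|1-e^{iaL}|\le6a\mathcal H/v$. Let $\xi_\pm$ be $\xi$ with all angles shifted by $\pm a/2$, and let $d\nu=\xi_+\xi_-\,dX$. Evaluating $\langle\zeta|e^{iaL}|\zeta\rangle$, we find

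$$\Big|1-\int e^{isaR}\,d\nu\Big|\le\sigma,\qquad\sigma=\frac{6a}{v}(\mathcal E+3Ms^2).$$

The measure $\nu$ is positive, with mass at most one. Hence each of $1-\int d\nu$, $\int(1-\cos saR)\,d\nu$ and $|\int\sin saR\,d\nu|$ is at most $\sigma$.

We have $|saR|\le\pi$, and $|y-\sin y|\le C(1-\cos y)$ for $|y|\le\pi$. Therefore $|\int R\,d\nu|\le C\sigma/(sa)$. Furthermore,

$$\int R\,d\nu=\cos(ka/2)\,\langle R\rangle-\frac12\int R\,(\xi_+-\xi_-)^2\,dX,$$

and the last term has modulus at most $M\sigma$. It follows that $|\langle R\rangle|\le C(\mathcal E+Ms^2)/(vs)$. The choice $s=\min(\sqrt{\mathcal E/M},1/2)$ proves Eq. (26). If $\mathcal E=0$, we let $s\to0$ instead.

## IV. Pair-correlation function

### A. Time-independent problem

At equal times,

$$F_k(0)=S(k)-1,\qquad S(k)=\frac{\|\rho_k\Psi_N\|^2}{N}=k^2\sum_{\mathbf n}\frac{f_{\mathbf n}}{\mathcal E_{\mathbf n}},\tag{27}$$

where the quantities defining $S(k)$ refer to $N$ atoms. For the dynamics we also need the distance of $\psi$ from the ground state. Write $\psi=\alpha\Psi+\chi$, with $0<\alpha\le1$ and $\chi\perp\Psi$.

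In the frame of the removed atom [21], the energy of $\Psi_N$ is

$$E^{(N)}=\langle\psi|H_M+L^2|\psi\rangle+\frac{2U^{(N)}}{N}.$$

The bosonic ground state is also the lowest state when no symmetry is imposed. Using $\Psi$ times a constant as a trial state, we find $\Sigma\equiv E_0+gM/2\pi-E^{(N)}\ge0$. Since $gM/2\pi=2E_{\rm MF}^{(N)}/N$, Eqs. (13) and (17) give

$$\langle\chi|\mathcal H+L^2|\chi\rangle\le C\eta,\qquad\|\chi\|^2\le\frac{Cv^2}{N}.\tag{28}$$

This suffices for (A). For (B) we need a better bound on $\|\chi\|$.

Let $\psi_q$ and $\chi_q$ be the components with $L=q$. Fourier transformation of the $N$-atom Schrödinger equation in the coordinate of the removed atom gives

$$(\mathcal H+q^2+\Sigma)\psi_q=-\frac g{2\pi}B_q,\qquad B_q=\sum_{p\ne0}\rho_p\psi_{q-p}.\tag{29}$$

We first bound the fluctuations of $\rho_p$, $p>0$, in $\Psi_N$. The state $\rho_p^m\Psi_N$ has angular momentum $mp$. Its unnormalized excitation energy is

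$$\int|\nabla\rho_p^m|^2\,\Psi_N^2=m^2Np^2\langle|\rho_p|^{2m-2}\rangle .$$

For $mp\le N/2$, Eq. (17) and induction on $m$ therefore give

$$\langle|\rho_p|^{2m}\rangle\le m!\,(6Np/v)^m .$$

Take $m=\lceil5\ln N\rceil$ and $\Lambda=\lfloor N/\ln^2N\rfloor$. Omitting one atom changes $\rho_p$ by at most one. Markov's inequality then shows that

$$|\rho_p(X)|^2\le C\,\frac Nv\,|p|\ln N\qquad\text{for all }1\le|p|\le\Lambda,\tag{30}$$

outside an exceptional set of probability at most $N^{-4}$. This probability refers to the marginal density of the remaining atoms, which is $\sum_p|\psi_p(X)|^2$.

The higher modes are controlled by the positivity of the Fejér kernel. For every integer $p_0$ it gives

$$\sum_{|p-p_0|\le\Lambda/2}|\rho_p|^2\le2\sum_{|p|\le\Lambda}|\rho_p|^2 .$$

Wherever Eq. (30) holds, summing over such blocks yields $\sum_{|p|>\Lambda}|\rho_p|^2/p^2\le C(N/v)\ln N$. At those points, and for $|q|\le v$, the Schwarz inequality gives

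$$|B_q|^2\le Y\sum_{p\ne0}\frac{|\rho_p|^2}{1+(q-p)^2}\le CY\,\frac Nv\,(|q|+\ln N)\ln N,$$

where $Y(X)=\sum_p(1+p^2)|\psi_p(X)|^2$. By Eq. (28), $\int Y\,dX\le C(1+\eta)$.

On the exceptional set we use

$$|B_q|^2\le N^2\Big(\sum_p|\psi_p|\Big)^2\le CN^2\Big(Y\sum_p|\psi_p|^2\Big)^{1/2}.$$

By the Schwarz inequality, that set contributes at most $C(1+\eta)^{1/2}$ to $\|B_q\|^2$.

Equations (17) and (29) give $\|\chi_q\|^2\le Cg^2\|B_q\|^2/[v^2(1+q^2)]$ for $|q|\le v$. We sum this over $q$, using $g=\pi v^2/M$. The components with $|q|>v$ contribute at most $\|L\chi\|^2/v^2\le Cv/N$. Together with Eq. (28), the result is

$$\|\chi\|^2\le C\,\frac vN\,\Gamma,\qquad\Gamma=\min\{v,\ (1+\eta)\ln^2N\}.\tag{31}$$

### B. Time-dependent problem: general estimate

Let $\chi(t)=e^{-i\mathcal Ht}\chi$. Both $\Psi$ and $\chi$ are real and reflection symmetric, so their cross term in $F_k(t)$ is even in $t$. We obtain the exact expression

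$$F_k(t)=\sum_{\mathbf n}A_{\mathbf n}\cos\mathcal E_{\mathbf n}t+\langle\chi(t)|\rho_k|\chi(t)\rangle,\qquad A_{\mathbf n}=2\alpha\,{\rm Re}\,\big[\langle\rho_k\Psi|\mathbf n\rangle\langle\mathbf n|\chi\rangle\big],\tag{32}$$

where the sum runs over the sector $L=k$.

The norm and the energy of $\chi(t)$ are conserved. Equations (26) and (28) therefore bound the last term at all times. In addition, $|\langle\mathbf n|\rho_k|\Psi\rangle|^2\le C(N/v)f_{\mathbf n}$ by Eq. (17). For any set $\mathcal S$ of states in the sector, the Schwarz inequality gives

$$\sup_{t\in\mathbb R}\Big|F_k(t)-\sum_{\mathbf n\in\mathcal S}A_{\mathbf n}\cos\mathcal E_{\mathbf n}t\Big|\le C\Big[\|\chi\|\Big(\frac Nv\sum_{\mathbf n\notin\mathcal S}f_{\mathbf n}\Big)^{1/2}+\sqrt v\,\|\chi\|+\frac{v^2}{N}\Big].\tag{33}$$

### C. Time-dependent problem: bounded coupling

Let $\gamma$ converge, and let $\mathcal S$ contain only the type-I state. By Eqs. (25) and (28), the right side of Eq. (33) tends to zero.

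The one remaining amplitude is fixed by setting $t=0$. Equations (17), (19) and (25), applied to $N$ atoms, give $S(k)\to k^2/\omega_k$. Thus, for each $k$,

$$\sup_{t\in\mathbb R}\Big|F_k(t)+\Big(1-\frac{k^2}{\omega_k}\Big)\cos\Omega_kt\Big|\to0 .\tag{34}$$

To sum over $k$, we treat the two terms of Eq. (32) separately.

Let $N_+$ count the atoms outside the zero mode. Separate from $\rho_k$ the two terms that involve this mode. The rest is bounded by $N_+\le M$, so

$$\|\rho_k\Psi\|\le3\sqrt{M(\langle N_+\rangle+1)} .$$

Since $\langle N_+\rangle\le T\le C$, this is at most $C\sqrt N$, uniformly in $k\ge1$. The cross terms with $k>k_0$ therefore sum in modulus to at most

$$C\sqrt N\sum_{k>k_0}\|\chi_k\|\le C\sqrt N\,\|L\chi\|\,k_0^{-1/2}\le Ck_0^{-1/2}.$$

The last terms in Eq. (32) are the Fourier coefficients of the density $n_\chi(\theta,t)$ of $\chi(t)$. Let $\hat T$ be the kinetic energy operator. The identity $2H_M(g)=\hat T+H_M(2g)$ gives $\hat T\le2\mathcal H+D_0(2g)$. Hence $\langle\chi(t)|\hat T|\chi(t)\rangle\le C/N$, and

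$$\int|\partial_\theta n_\chi|\,d\theta\le2\sqrt M\,\|\chi\|\,\langle\chi(t)|\hat T|\chi(t)\rangle^{1/2}\le CN^{-1/2}.$$

These terms contribute $O(N^{-3/2})$ to $n^{(2)}$, uniformly in $\theta$ and $t$.

Finally, $0\le1-k^2/\omega_k\le\gamma/k^2$, so the tail of the series in Eq. (2) is also uniformly small. Letting first $N\to\infty$ and then $k_0\to\infty$ proves Eq. (2). Equation (19) gives $\Omega_k-\omega_k\to0$, which completes the proof of (A).

At fixed $t$, the coefficient of $1/N$ tends to the same series with $\omega_k$ in place of $\Omega_k$. This limit is almost periodic, but it has no period for any $\gamma>0$. A period would make all $\omega_k$ integer multiples of one frequency. Their third differences in $k$ tend to zero, and would therefore vanish for large $k$. Then $\omega_k$ would equal $k^2+\gamma$ for large $k$, which contradicts $\omega_k^2=(k^2+\gamma)^2-\gamma^2$.

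### D. Time-dependent problem: growing coupling

Now take $\mathcal S=\mathcal P_k$, and insert Eqs. (23) and (31) into Eq. (33). For $\gamma\le N^{4/5}$ we have $v^2/N\le C\epsilon$. The right side of Eq. (33) is then at most

$$C\Big[\sqrt{\Gamma(v^{-2}+\epsilon)}+\epsilon\Big]\le C\Big[v^{-1/2}+\sqrt{\epsilon(1+\eta)}\,\ln N\Big]\le C\Delta,$$

where

$$\Delta=\gamma^{-1/4}+\Big[N^{-1/10}+\Big(\frac{\gamma}{N^{4/5}}\Big)^{5/6}\Big]\ln^2N .$$

By Eqs. (17) and (27), $F_k(0)=-1+O(1/v)$. We conclude that

$$\sup_{t\in\mathbb R}\Big|F_k(t)-\sum_{\mathbf n\in\mathcal P_k}A_{\mathbf n}\cos\mathcal E_{\mathbf n}t\Big|\le C\Delta,\qquad\Big|1+\sum_{\mathbf n\in\mathcal P_k}A_{\mathbf n}\Big|\le C\Delta .\tag{35}$$

Up to this error, the $k$th harmonic contains at most one frequency for each partition of $k$. By Eq. (18) and the bound following it, all these frequencies equal $kv[1+O(\epsilon+1/v)]$.

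For $k=1$ the only partition is the type-I state. Since $1/\omega_1\le C\Delta$, we arrive at

$$\sup_{t\in\mathbb R}\Big|F_1(t)+\Big(1-\frac1{\sqrt{1+2\gamma}}\Big)\cos\Omega_1t\Big|\le C\Delta .\tag{36}$$

Any sequence of couplings in $[\gamma_0,N^\beta]$ has a subsequence that either converges or tends to infinity. In the first case Eqs. (19) and (34) apply. In the second, $\Delta\to0$ because $\beta<4/5$, and $\Omega_1/\omega_1\to1$. This proves (B).

## V. Summary, experimental relevance, and conclusions

The removal of one atom from the repulsive ground state starts a density oscillation of relative size $1/N$. To leading order, this oscillation never decays. At fixed $\gamma$ each harmonic has a single frequency, even at resonant couplings. The lowest harmonic keeps this property for $\gamma$ up to $N^\beta$, with $\beta<4/5$. The amplitude vanishes as $N\to\infty$, in accordance with Ref. [3].

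Equation (1) is the $k=1$ term of Eq. (2) for small $\gamma$. The other harmonics have amplitudes close to $2\gamma/(Nk^2)$, so they are of the same order in $\gamma$. At $\theta=t=0$, the three-mode formula captures only a fraction $6/\pi^2$ of the depth of the correlation hole, even as $\gamma\to0$. Its strict periodicity is a consequence of the truncation.

An experiment that projects the density onto $\cos\theta$ would isolate the periodic component. To leading order its peak-to-peak amplitude is $4[1-(1+2\gamma)^{-1/2}]/N$, which saturates at $4/N$. For the example $N=1000$, $\gamma=0.5$ of Ref. [6], this expression gives $1.2\times10^{-3}$ in place of $2\times10^{-3}$.

Our results concern the ideal integrable ring at large $N$, and we have not evaluated the constants in the error bounds. For growing $\gamma$ and $k\ge2$, we have determined the sum of the amplitudes in Eq. (35), but not their individual values. We do not claim that the exponent $4/5$ is optimal. The regime $\gamma\propto N^2$, where the dimensionless Lieb–Liniger coupling stays finite, is not covered.

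## References

[1] F. Wilczek, Phys. Rev. Lett. **109**, 160401 (2012).

[2] P. Bruno, Phys. Rev. Lett. **111**, 070402 (2013).

[3] H. Watanabe and M. Oshikawa, Phys. Rev. Lett. **114**, 251603 (2015).

[4] A. Syrwid, J. Zakrzewski, and K. Sacha, Phys. Rev. Lett. **119**, 250602 (2017).

[5] M. Massaro and A. del Campo, arXiv:2611.31370.

[6] A. Roussou, J. Smyrnakis, M. Magiropoulos, and G. M. Kavoulakis, arXiv:2104.11916.

[7] N. N. Bogoliubov, J. Phys. (USSR) **11**, 23 (1947).

[8] R. Seiringer, Commun. Math. Phys. **306**, 565 (2011); M. Lewin, P. T. Nam, S. Serfaty, and J. P. Solovej, Commun. Pure Appl. Math. **68**, 413 (2015).

[9] M. Lewin, P. T. Nam, and B. Schlein, Am. J. Math. **137**, 1613 (2015).

[10] N. Benedikter, C. Boccato, and U. Morellini, arXiv:2611.23493.

[11] P. T. Nam, S. Rademacher, and A. Soffer, arXiv:2511.12748.

[12] E. H. Lieb and W. Liniger, Phys. Rev. **130**, 1605 (1963); E. H. Lieb, Phys. Rev. **130**, 1616 (1963).

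[13] J.-S. Caux and P. Calabrese, Phys. Rev. A **74**, 031605(R) (2006).

[14] M. Pustilnik and K. A. Matveev, Phys. Rev. B **89**, 100504(R) (2014).

[15] C. N. Yang and C. P. Yang, J. Math. Phys. **10**, 1115 (1969); T. C. Dorlas, Commun. Math. Phys. **154**, 347 (1993).

[16] M. Gaudin, Phys. Rev. A **4**, 386 (1971); M. T. Batchelor, X. W. Guan, and J. B. McGuire, J. Phys. A **37**, L497 (2004).

[17] R. D. Puff, Phys. Rev. **137**, A406 (1965).

[18] B. Davies, Physica A **167**, 433 (1990).

[19] L. Piroli and P. Calabrese, J. Phys. A **48**, 454002 (2015).

[20] A. J. Leggett, Phys. Rev. Lett. **25**, 1543 (1970).

[21] T. D. Lee, F. E. Low, and D. Pines, Phys. Rev. **90**, 297 (1953).
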